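\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HB}{\mathcal{H}}
\newcommand{\hg}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\pg}{\mathfrak{p}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Fix}{Fix}

\title{Sharp bounds on the treewidth of triangulated $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husz\'ar, Spreer and Wagner proved that a closed, orientable, irreducible, non-Haken $3$-manifold with a triangulation of treewidth (resp.\ pathwidth) $k$ has Heegaard genus $g$ at most $18(k+1)$ (resp.\ $4(3k+1)$). We determine the optimal factors. The bounds become $\frac23(k+1)+1$ and $\frac12(k+1)+1$, and they hold whenever the manifold has no incompressible surface of genus less than $g$.

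Both bounds are best possible up to a small additive constant. For treewidth, we construct non-Haken manifolds of genus at least $4m$ and treewidth less than $6m$. For pathwidth, we show that every closed, orientable $3$-manifold of genus $g$ has a triangulation of pathwidth at most $2g$. Thus the pathwidth of a non-Haken manifold lies between $2g-3$ and $2g$. We also show that, for $g\geq1$, its cutwidth is $4g-4$ or $4g-2$, and hence determines the genus.
\end{abstract}

\section{Introduction}

Many hard problems about $3$-manifolds can be solved efficiently on triangulations whose dual graphs have small treewidth \cite{BD,BMS}. The running times typically grow at least exponentially with the width. It therefore matters how small the width can be made for a given manifold, constant factors included. For a closed $3$-manifold $\M$, let $\tw(\M)$, $\pw(\M)$ and $\cw(\M)$ be the least treewidth, pathwidth and cutwidth of the dual graph of a triangulation of $\M$. Let $\hg(\M)$ be its Heegaard genus.

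The first lower bounds on these invariants are due to Husz\'ar, Spreer and Wagner \cite{HSW}. For closed, orientable, irreducible, non-Haken $\M$ they proved
\begin{equation}\label{eq:old}
\hg(\M)\leq 18(\tw(\M)+1)\qquad\text{and}\qquad \hg(\M)\leq 4(3\pw(\M)+1).
\end{equation}
In the other direction, Husz\'ar and Spreer \cite{HS19} used the layered triangulations of Jaco and Rubinstein \cite{JR} to show that every closed, orientable $\M$ of positive genus satisfies
\begin{equation}\label{eq:HS}
\tw(\M)\leq\pw(\M)\leq\cw(\M)\leq 4\hg(\M)-2.
\end{equation}
He, Morgan and Thompson \cite{HMT} gave an algorithm achieving \eqref{eq:HS}. Other work relates treewidth to hyperbolic volume \cite{MP} and to JSJ decompositions \cite{HS23}, or treats knot diagrams \cite{dMPSS}. To our knowledge, the constants in \eqref{eq:old} and \eqref{eq:HS} have not been improved. They leave a gap of a factor $72$ for treewidth and $48$ for pathwidth.

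In this article we find the optimal factors in \eqref{eq:old}. Let $\sg(\M)$ be the least genus of a closed, orientable, incompressible surface in $\M$, where a sphere that bounds no ball counts as incompressible. Thus $\sg(\M)=\infty$ exactly when $\M$ is irreducible and non-Haken.

\begin{theorem}\label{thm:main}
Let $\M$ be a closed, connected, orientable $3$-manifold, and let $h=\min\{\hg(\M),\sg(\M)\}$. Then
\[
h\leq \tfrac23(\tw(\M)+1)+1,\qquad h\leq\tfrac12(\pw(\M)+1)+1,\qquad h\leq\tfrac14\cw(\M)+1 .
\]
In particular, if $\M$ is irreducible and non-Haken, these are bounds on $\hg(\M)$.
\end{theorem}

The factor $\frac14$ is optimal by \eqref{eq:HS}, since non-Haken manifolds can have arbitrarily large genus \cite{Agol}. The next two theorems show that $\frac12$ and $\frac23$ are optimal too.

\begin{theorem}\label{thm:pw}
Every closed, connected, orientable $3$-manifold $\M$ satisfies $\pw(\M)\leq2\hg(\M)$.
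\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $m\geq1$ there is a closed, orientable, irreducible, non-Haken $3$-manifold $\M$ with $\hg(\M)\geq4m$ and $\tw(\M)\leq6m-1$. In particular, $\hg(\M)\geq\frac23(\tw(\M)+1)$.
\end{theorem}

Every cut in a $4$-regular graph has even size. Hence Theorems~\ref{thm:main} and~\ref{thm:pw}, together with \eqref{eq:HS}, give the following.

\begin{cor}\label{cor:main}
Let $\M$ be a closed, connected, orientable $3$-manifold of Heegaard genus $g$, where $1\leq g\leq\sg(\M)$. Then
\[
\cw(\M)\in\{4g-4,\,4g-2\},\qquad 2g-3\leq\pw(\M)\leq2g,\qquad \tfrac12(3g-5)\leq\tw(\M)\leq2g .
\]
In particular, $g=\lfloor\cw(\M)/4\rfloor+1$.
\end{cor}

\begin{remark}
The corollary applies to all irreducible non-Haken manifolds other than $\mathbb S^3$. By Hartshorn's theorem \cite{Hartshorn}, it also applies to manifolds with a genus $g\geq2$ splitting of Hempel distance at least $2g$. An extension to Haken manifolds under conditions on their incompressible surfaces was suggested in \cite[Section~3.3]{HS19}. The quaternionic space has genus two and a triangulation with two tetrahedra joined along four triangles \cite{HS19}. It attains all three lower bounds of the corollary, rounded up to integers.
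\end{remark}

As in \cite{HSW}, we prove the lower bounds by cutting $\M$ along surfaces arranged like a tree. The gain has three sources: a direct passage from tree decompositions to small cuts, surfaces of genus about $c/4$ for cuts of size $c$, and the freedom to sweep each piece in its cheapest direction. We obtain this freedom by replacing thin position with a re-embedding argument in the style of Fox \cite{Fox} and Scharlemann--Thompson \cite{ST}.

Section~\ref{sec:prelim} fixes terminology. Sections~\ref{sec:graphs} and~\ref{sec:mfds} introduce one width parameter for graphs and one for $3$-manifolds. Section~\ref{sec:lower} compares the two and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:pw} and~\ref{thm:sharp} are proved in Sections~\ref{sec:upper} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs may have loops and multiple arcs. We keep the convention of \cite{HSW} that graphs have \emph{nodes} and \emph{arcs}, while triangulations have \emph{vertices} and \emph{edges}.

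A \emph{tree decomposition} of a graph $\Gamma$ is a tree $H$ with a \emph{bag} $B_x\subseteq V(\Gamma)$ for each node $x$ of $H$. The ends of each arc of $\Gamma$ must share a bag, and the bags containing a given node of $\Gamma$ must form a non-empty subtree. The \emph{treewidth} of $\Gamma$ is the least possible value of $\max_x|B_x|-1$. The \emph{pathwidth} is defined in the same way, with $H$ a path. The \emph{cutwidth} is the least $c$ for which $V(\Gamma)$ has an ordering in which at most $c$ arcs leave each initial segment.

\subsection{3-Manifolds and their triangulations}

We work in the piecewise linear category. Surfaces and $3$-manifolds are compact and orientable unless stated otherwise, and $\M$ is always a closed, connected $3$-manifold.

\paragraph*{Heegaard splittings.} Let $F$ be a closed surface, possibly empty or disconnected, with spheres allowed. A \emph{compression body} with lower boundary $F\times\{0\}$ is a connected manifold obtained from $F\times[0,1]$ and some balls by attaching $1$-handles away from $F\times\{0\}$. The rest of its boundary, the \emph{top boundary}, is connected. Its genus is at least the sum of the genera of the components of $F$. If $F=\emptyset$, we get a \emph{handlebody}.

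A \emph{Heegaard splitting} of a connected $3$-manifold $N$ divides it into two compression bodies with a common top boundary. The \emph{Heegaard genus} $\hg(N)$ is the least genus of such a surface. The components of $\partial N$ may be distributed between the two sides in any way.

\paragraph*{Triangulations.} A \emph{triangulation} $\T$ is a finite set of tetrahedra with faces glued in pairs, self-identifications being allowed. Its \emph{dual graph} $\Gamma=\Gamma(\T)$ has a node for each tetrahedron and an arc for each gluing. If $\T$ triangulates $\M$, then $\Gamma$ is $4$-regular and is the $1$-skeleton of the dual cell decomposition of $\M$.

We write $P$ for the $2$-skeleton of this decomposition. Three sheets of $P$ meet along each arc of $\Gamma$, and near a node $P$ is a cone over $K_4$. By a \emph{$2$-cell} we mean one of the closed disks obtained by cutting $P$ along $\Gamma$. By a \emph{$3$-cell} we mean one of the closed balls obtained by cutting $\M$ along $P$.

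\section{Width-type graph parameters}\label{sec:graphs}

We use a variant of congestion \cite{Bienstock,HSW} that ignores the most expensive direction at each branch point.

\begin{definition}
A \emph{layout} of a graph $\Gamma$ is a tree $H$ of maximum degree at most three, with an injection $\lambda$ from $V(\Gamma)$ to the nodes of $H$ of degree at most two. Each arc $\{u,v\}$ of $\Gamma$ is \emph{routed} along the path from $\lambda(u)$ to $\lambda(v)$. The \emph{load} of an arc of $H$ is the number of routes through it. The layout has \emph{width at most $c$} if every load is at most $c$, and the two smallest loads at each node of degree three sum to at most $c$.
\end{definition}

A graph of cutwidth $c$ has a layout of width at most $c$ on a path.

\begin{lemma}\label{lem:layout}
A $4$-regular graph $\Gamma$ of treewidth $k$ has a layout of width at most $\frac83(k+1)$. One of pathwidth $k$ has a layout of width at most $2(k+1)$.
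\end{lemma}

\begin{proof}
Take a tree or path decomposition of width $k$ on a tree $H$. By duplicating bags we may assume that $H$ has maximum degree at most three. We may also assume that each arc $a$ of $\Gamma$ has its own node $p(a)$ of $H$, of degree at most two, whose bag contains the ends of $a$.

Let $v\in V(\Gamma)$. If there is a loop $a$ at $v$, put $\lambda(v)=p(a)$. Otherwise mark the four nodes $p(a)$ with $a$ incident to $v$. Some arc of $H$ has two marks on each side. If not, direct every arc toward the side with at least three marks. A sink then has at most one mark in each branch. It is unmarked or has degree at most two, so there are at most three marks, a contradiction. Subdivide such an arc by a new node $\lambda(v)$, whose bag is the intersection of the two neighboring bags.

For an arc $a$ at $v$, call the path from $\lambda(v)$ to $p(a)$ a \emph{leg} of $v$. All bags along a leg of $v$ contain $v$, and each component of $H-\lambda(v)$ meets at most two legs of $v$. The route of an arc lies in the union of its two legs. Hence at most $2(k+1)$ routes pass through any arc of $H$, or through any node of degree three. This settles the case of a path. At a node of degree three, each route through the node uses two of its arcs. So the three loads sum to at most $4(k+1)$, and the two smallest sum to at most $\frac83(k+1)$.
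\end{proof}

\section{Width-type parameters for 3-manifolds}\label{sec:mfds}

The graph width used in \cite{HSW} comes from generalized Heegaard splittings \cite{SSS}, in which the splittings of adjacent pieces must be compatible. We drop this requirement.

\begin{definition}
The \emph{piecewise genus} $\pg(N)$ of a $3$-manifold $N$ is the least $h\geq0$ such that $N$ can be cut along a closed surface in its interior, possibly empty or disconnected, into connected pieces of Heegaard genus at most $h$.
\end{definition}

If $N$ is cut along closed surfaces into parts of piecewise genus at most $h$, then $\pg(N)\leq h$.

\begin{prop}\label{prop:piece}
We have $\min\{\hg(\M),\sg(\M)\}\leq\pg(\M)$.
\end{prop}

A \emph{closure} of a connected $3$-manifold is a closed manifold obtained by gluing a handlebody to each boundary component. The following is a version of \cite[Theorem~7]{ST} for all pieces at once.

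\begin{lemma}\label{lem:fox}
Let $\M$ be irreducible, and let $F\subset\M$ be a closed surface whose components have genus less than $\sg(\M)$. Then the pieces of $\M$ cut along $F$ have closures of which one is $\M$ and all others are $\mathbb S^3$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:piece} assuming Lemma~\ref{lem:fox}]
Let $h=\pg(\M)$ be realized by a surface $F$, and suppose that $\sg(\M)>h$. Then $\M$ is irreducible. Each component of $F$ is a boundary component of a piece, so it has genus at most $h$. By the lemma, $\M$ is a closure of some piece $N$. A Heegaard surface of $N$ is a Heegaard surface of each of its closures, so $\hg(\M)\leq h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fox}]
Every connected surface of genus less than $\sg(\M)$ separates $\M$. Indeed, compression preserves the mod $2$ homology class, so a non-separating one would yield an incompressible surface of no larger genus.

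We use induction on $\sum_S\max\{0,2g(S)-1\}$, taken over the components $S$ of $F$. If all components are spheres, close the pieces with balls. Then $\M$ is the connected sum of the closures, and the claim follows from irreducibility.

Otherwise some component is compressible. By the usual innermost disk argument, some component $S$ has a compressing disk $D$ whose interior misses $F$. Let $N$ be the piece containing $D$, and let $N'\neq N$ be the piece on the other side of $S$. Compressing $S$ along $D$ adds a $2$-handle to $N'$ and cuts $N$ along $D$. Choose closures of the new pieces by induction. We recover closures of $N'$ and $N$ as follows.

Seen from the handlebodies that close the enlarged $N'$, the $2$-handle is a $1$-handle. Adding it to them shows that the same closed manifold is a closure of $N'$.

If $D$ separates $N$, then $N$ is a boundary connected sum of two new pieces. The connected sum of their closures is a closure of $N$.

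If $D$ does not separate $N$, let $N_1$ be $N$ cut along $D$. The two copies of $D$ lie on the same component of $\partial N_1$, since otherwise the two components containing them would be non-separating in $\M$. So $N$ is $N_1$ with a $1$-handle attached to one boundary component. In the closure of $N_1$, realize this handle as a neighborhood of a boundary-parallel interval in the corresponding handlebody. The rest of that handlebody is again a handlebody, so the closure of $N_1$ is a closure of $N$.

In each case one closure is $\M$ and the others are $\mathbb S^3$.
\end{proof}

\section{An obstruction to small cutwidth, pathwidth and treewidth}\label{sec:lower}

\begin{theorem}\label{thm:layout}
If $\M$ has a triangulation whose dual graph has a layout of width at most $c$, then $\pg(\M)\leq c/4+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:layout}]
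By Lemma~\ref{lem:layout} and the sentence preceding it, we may take $c$ to be $\frac83(\tw(\M)+1)$, $2(\pw(\M)+1)$ or $\cw(\M)$. Now apply Proposition~\ref{prop:piece}.
\end{proof}

For the rest of the section, fix a triangulation of $\M$ with dual graph $\Gamma$ and dual $2$-skeleton $P$. The manifolds with a one-tetrahedron triangulation have genus at most one \cite[Section~6]{HSW}. We may therefore assume that $\Gamma$ has at least two nodes.

\paragraph*{Admissible surfaces.} A closed surface $F\subset\M$ is \emph{admissible} if it avoids the nodes of $\Gamma$, is transverse to the other cells, meets the $2$-cells in intervals, and meets the $3$-cells in disks. We call these disks \emph{caps}. The \emph{weight} of $F$ is $w(F)=|F\cap\Gamma|$. The graph $F\cap P$ is $3$-regular with $w(F)$ nodes, and its faces are the caps. Hence a component $S$ with $d\geq1$ caps has Euler characteristic $d-w(S)/2$, and
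\begin{equation}\label{eq:genus}
g(S)=\frac{w(S)+4-2d}{4}\leq\frac{w(S)+2}{4}.
\end{equation}

A \emph{region} is a $3$-dimensional submanifold $N\subseteq\M$ with admissible boundary. It meets the $3$-cells in balls, called \emph{chambers}, and the $2$-cells in disks, called \emph{polygons}. If $N$ contains no node, it meets $\Gamma$ in intervals, called \emph{segments}. The boundary of a polygon then consists alternately of segments and of intervals in $\partial N$. We call the latter its \emph{sides}.

Regions can be prescribed by their traces on $P$. Let $Q\subseteq P$ be a compact subpolyhedron whose frontier is a $3$-regular graph that avoids the nodes of $\Gamma$, is transverse to its arcs, and meets the $2$-cells in intervals. On the boundary of each $3$-cell this frontier forms disjoint circles. Span them by disjoint disks. The disks cut the $3$-cell into balls, each meeting the boundary sphere in a connected surface. Keep the balls for which this surface lies in $Q$. Their union is a region with trace $Q$, and we say that it is \emph{spanned} by $Q$.

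Disjoint circles on the boundary of a ball always bound disjoint disks. So the construction can be carried out inside a given region, and for several sets $Q$ with disjoint frontiers at once. Nested sets then span nested regions, and disjoint sets span disjoint regions.

\paragraph*{Bridges.} Let $N$ be a region without nodes, and write $\partial N=F\sqcup F'$, where $F$ and $F'$ are unions of components. A \emph{bridge} is either a segment with both ends on $F$, or an interval in a polygon joining two different sides on $F$. Along a bridge $\gamma$, the complement of $P$ has three or two \emph{sectors}, respectively. Each sector abuts a cap of $F$ at each end of $\gamma$. We call $\gamma$ \emph{trivial} if some sector abuts the same cap at both ends.

Take a thin regular neighborhood of $(F\cap P)\cup\gamma$ in $N\cap P$, and add all polygons whose boundary lies in $F\cup\gamma$. This set spans a region $N_\gamma\subset N$ with boundary $F\sqcup F_\gamma$, say. The rest of $N$ is a region with boundary $F_\gamma\sqcup F'$. We have $w(F_\gamma)=w(F)-2$ if $\gamma$ is a segment, and $w(F_\gamma)=w(F)$ otherwise.

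\begin{lemma}\label{lem:bridge}
Each component of $N_\gamma$ has a Heegaard surface that is a component of the surface obtained from $F$ by tubing along $\gamma$. If $\gamma$ is trivial, the Heegaard genus of each component of $N_\gamma$ is at most the genus of a component of $F$.
\end{lemma}

\begin{proof}
A thin regular neighborhood $C$ of $F\cup\gamma$ in $N_\gamma$ is a disjoint union of compression bodies with lower boundary $F$. In $N_\gamma$, every segment other than $\gamma$ has exactly one end on $F_\gamma$. After cutting along $\gamma$, every polygon of $N_\gamma$ has at most one side on $F_\gamma$.

Build the complement of $C$ from a collar of $F_\gamma$ by adding first the slightly shrunken chambers, then the thickened polygons, and then the thickened segments other than $\gamma$. A chamber is attached along its caps on $F_\gamma$, which amounts to adding a $0$-handle and some $1$-handles. A polygon with no side on $F_\gamma$ is attached along its two faces, so it is a $1$-handle. A polygon with one side on $F_\gamma$ is attached along a single disk, and so is a segment. These do not change the homeomorphism type. Thus the complement of $C$ is a disjoint union of compression bodies with lower boundary $F_\gamma$. This proves the first claim.

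Suppose that a sector abuts the same cap at both ends. Then $\gamma$ and an interval in that cap form a simple closed curve on the boundary of a chamber of $N_\gamma$. This curve bounds a disk in the chamber. The part of the disk outside $C$ meets the co-core of the tube in one point. So the splitting of the component containing $\gamma$ can be destabilized.
\end{proof}

\begin{lemma}\label{lem:nonode}
Let $N$ be a region without nodes, with $\partial N=F\sqcup F'$. If every segment has an end on $F$, then $\pg(N)\leq w(F)/4+1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a bridge. We check that the components of $N_\gamma$ have Heegaard genus at most $w(F)/4+1$, using Lemma~\ref{lem:bridge} and \eqref{eq:genus}. Each component of $F$ has genus at most $(w(F)+2)/4$. If $\gamma$ joins two different components, their genera sum to at most $(w(F)+4)/4$. Suppose that both ends of $\gamma$ lie on a component $S$. If $S$ has at least two caps, then $g(S)+1\leq w(F)/4+1$. If $S$ has one cap, then $\gamma$ is trivial.

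Now split off $N_\gamma$ and repeat with $F_\gamma$ in place of $F$. The hypothesis persists, and the weight does not increase. First use bridges that are segments, until every segment joins $F$ to $F'$. From then on the sides of each polygon lie alternately on $F$ and $F'$. Each further bridge divides a polygon into two, both with a side on $F'$, so the process ends.

In the final region every polygon has exactly one side on $F'$. The handle argument of Lemma~\ref{lem:bridge}, with $\gamma=\emptyset$ and $F'$ in place of $F_\gamma$, applies to this region. It shows that each component has a Heegaard surface parallel to a component of the final $F$.
\end{proof}

\begin{lemma}\label{lem:node}
Let $N$ be a region containing exactly one node $v$, with $\partial N=F\sqcup F'$ and $w(F),w(F')\leq c$. Suppose that every component of $N\cap\Gamma$ not containing $v$ joins $F$ to $F'$. Then $\pg(N)\leq c/4+1$.
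\end{lemma}

\begin{proof}
As $\Gamma$ is connected and has another node, some interval in $N\cap\Gamma$ joins $v$ to $\partial N$. By symmetry we may assume that it ends on $F$. Push $F$ along this interval and just past $v$. We get an admissible surface $F^+$, parallel to $F$, of weight $w(F)+2$. It has one new cap $\delta$, a small triangle next to $v$ with three distinct corners.

By \eqref{eq:genus}, the product between $F$ and $F^+$ has piecewise genus at most $(c+2)/4$. The rest of $N$ is a region without nodes, in which every segment has an end on $F^+$. If no segment has both ends on $F^+$, then $w(F^+)=w(F')\leq c$, and Lemma~\ref{lem:nonode} finishes the proof.

Otherwise let $\gamma$ be such a segment. One of its ends lies on the component $S$ of $F^+$ containing $\delta$. We claim that the components of $N_\gamma$ have Heegaard genus at most $c/4+1$. Since $F^+$ is parallel to $F$, each of its components has genus at most $(c+2)/4$, and any two have total genus at most $c/4+1$. So we may assume that both ends of $\gamma$ lie on $S$.

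The surface $S$ has at least two caps. If it has three or more, \eqref{eq:genus} gives $g(S)\leq c/4$, as required. Suppose that it has exactly two. At each end of $\gamma$, at most one of the three sectors abuts $\delta$. Some sector therefore abuts the other cap at both ends, and $\gamma$ is trivial. This proves the claim.

The surface obtained by pushing $F^+$ across $\gamma$ has weight $w(F)\leq c$. Hence Lemma~\ref{lem:nonode} applies to what remains of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
Let $(H,\lambda)$ be the layout, and root $H$ at any node. For a node $x$ of $H$, let $\Gamma_x$ be the subgraph of $\Gamma$ induced by the nodes placed at or below $x$. Let $Q_x$ be a thin regular neighborhood of $\Gamma_x$ in $P$, together with all $2$-cells whose boundary lies in $\Gamma_x$. Let the thickness increase strictly toward the root.

The sets $Q_x$ have disjoint frontiers. They are nested for comparable nodes and disjoint for incomparable ones. They span regions $R_x$ with the same properties, and the root has region $\M$. Associate $\partial R_x$ with the arc of $H$ above $x$. An arc of $\Gamma$ crosses exactly the surfaces along its route, once each and in the order of the route. In particular, the weight of each surface is the corresponding load.

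Let $N_x$ be the part of $R_x$ outside the regions of the children of $x$. The regions $N_x$ decompose $\M$, and $N_x$ is bounded by the surfaces of the arcs at $x$. It contains a node $v$ only if $x=\lambda(v)$. Each component of $N_x\cap\Gamma$ without a node joins the surfaces of two different arcs at $x$.

If $x=\lambda(v)$, apply Lemma~\ref{lem:node}. If $x$ is another node of degree at most two, apply Lemma~\ref{lem:nonode} with $F$ the surface of one of its arcs. If $x$ has degree three, apply Lemma~\ref{lem:nonode} with $F$ the union of the two surfaces of smallest weight. In all cases $\pg(N_x)\leq c/4+1$.
\end{proof}

\section{Triangulations of small pathwidth}\label{sec:upper}

Like \cite{HS19}, we use layered triangulations \cite{JR}. We save a factor of two by arranging that, at all times, almost every exposed tetrahedron covers two triangles of the boundary.

Let $\Sigma$ be a closed, connected surface of genus $g\geq1$. Triangulations of $\Sigma$ will have a single vertex, at a fixed base point, and are considered up to isotopy fixing that point. They have $4g-2$ triangles. Each edge lies in two distinct triangles and can be \emph{flipped}, that is, replaced by the other diagonal of their union. A \emph{matching} is a partition of the triangles into adjacent pairs. A triangulation is \emph{Hamiltonian} if its dual graph has a Hamiltonian path. In that case it has a matching.

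\begin{prop}\label{prop:handlebody}
Let $\HB$ be a handlebody of genus $g\geq1$, and let $\tau$ be a Hamiltonian triangulation of $\partial\HB$ with a matching $\mu$. Then $\tau$ extends to a triangulation of $\HB$ whose dual graph has a path decomposition of width at most $2g$. Its last bag consists of $2g-1$ tetrahedra, one for each pair of $\mu$, having that pair as faces.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pw} assuming Proposition~\ref{prop:handlebody}]
The sphere has a one-tetrahedron triangulation, so let $g=\hg(\M)\geq1$. Apply the proposition to both handlebodies of a genus $g$ splitting, with the same $\tau$ and $\mu$. An arc between the two sides joins the two tetrahedra belonging to one pair of $\mu$. Pass from one last bag to the other by treating the pairs in turn, first adding the new tetrahedron and then dropping the old one. These bags have size at most $2g$, and they join the two path decompositions into one.
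\end{proof}

A \emph{strip} is a triangulation of a polygon by diagonals whose dual tree is a path. For any two different sides, there is a strip with one in its first triangle and the other in its last. A \emph{cut system} is a set of $2g$ loops at the base point, otherwise disjoint, that cuts $\Sigma$ into a polygon. The cut systems contained in a triangulation correspond to the complements of the spanning trees of its dual graph. So the Hamiltonian triangulations are exactly those obtained from a cut system by adding a strip.

\begin{lemma}\label{lem:ham}
Any two Hamiltonian triangulations of $\Sigma$ are connected by flips through Hamiltonian triangulations.
\end{lemma}

\begin{proof}
First, any two strips of an $n$-gon are connected by flips through strips. Consider the strips whose first triangle contains a given side $s$. Walking from $s$, each triangle but the last has one further side of the polygon, on the left or on the right. This identifies these strips with the words in $\{L,R\}^{n-3}$. Flips exchange two consecutive different letters, or change the last letter, and these moves connect all words. Moreover, any two consecutive sides lie in the first triangle of a common strip. The assertion follows.

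Call two cut systems \emph{adjacent} if they lie in a common triangulation and differ by exchanging one loop $e$ for another loop $e'$. Their union cuts $\Sigma$ into two polygons, each of which has both $e$ and $e'$ as sides. In each polygon choose a strip from $e$ to $e'$. The resulting triangulation is a strip for both cut systems.

It remains to connect any two cut systems through adjacent ones. Those in one triangulation are connected, by the exchange property of spanning trees. Two triangulations related by a flip share a cut system: take a spanning tree containing the arc dual to the flipped edge. Finally, any two triangulations of $\Sigma$ are connected by flips \cite{Hatcher91}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:handlebody}]
We start from a spine as in \cite{JR}. Let $B$ be the non-orientable surface obtained from a polygon with boundary word $a_1a_1\cdots a_ga_gb$, triangulated by a strip ending at $b$. Let $\Sigma$ be its orientation double cover, with the two boundary circles identified by the deck transformation $\iota$. The two copies of the strip form a Hamiltonian triangulation $\tau_0$ of $\Sigma$, with vertex $v$. The quotient of $\Sigma\times[0,1]$ by $(x,0)\sim(\iota x,0)$ is an orientable thickening of $B$. It is therefore a handlebody of genus $g$, which we identify with $\HB$.

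\emph{Layering.} Consider a sequence of flips from $\tau_0$ to $\tau$ in which every edge of $\tau_0$ is flipped at some time. For the $i$th flip, choose a continuous function $h_i\geq0$ on $\Sigma$ that is positive exactly on the open quadrilateral of the flip. The region over this quadrilateral between the graphs of $\sum_{j<i}h_j$ and $\sum_{j\leq i}h_j$ is a tetrahedron $\Delta_i$. The sum of all $h_i$ vanishes only at $v$. So the tetrahedra triangulate $\Sigma\times[0,1]$ with $\{v\}\times[0,1]$ collapsed to a point.

Glue the bottom triangles in pairs by $\iota$. The result is $\HB$ with a tame interval, running from the boundary to the interior, collapsed to a point. This is homeomorphic to $\HB$ by a map that is the identity on the boundary. So we have extended $\tau$ to $\HB$.

\emph{Choice of the flips.} Begin with one flip for each pair of a matching of $\tau_0$. These $2g-1$ tetrahedra cover all bottom triangles. Flip the same quadrilaterals again to return to $\tau_0$.

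At any stage after the first $2g-1$ flips, call a tetrahedron \emph{exposed} if it has a face on the current top surface. The top triangles fall into \emph{couples}, which are two faces of one tetrahedron, and \emph{singles}. If there are $s$ singles, there are $2g-1+s/2$ exposed tetrahedra. We shall keep $s\leq2$. A flip raises $s$ by at most two. It does not raise $s$ if one of its two triangles is single, or if they form a couple.

Suppose that $s\leq2$, and let $\nu$ be any matching of the current triangulation. We claim that the couples can be made equal to $\nu$. If there is a single, take the pair of $\nu$ containing it. If not, take any pair of $\nu$ that is not a couple. Flip an edge between the two triangles of this pair twice. This restores the triangulation, keeps $s\leq2$ throughout, and makes the pair a couple. No other pair of $\nu$ is affected, so repeating the step proves the claim.

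Hence at a Hamiltonian triangulation we can always return to $s=0$, after which any flip is allowed. In this way flip each edge of $\tau_0$ back and forth. Then follow a path to $\tau$ given by Lemma~\ref{lem:ham}, and finally make the couples equal to $\mu$.

\emph{The path decomposition.} For $i\geq2g$, form a bag from $\Delta_i$ and the tetrahedra exposed just before it is added. End with the bag of tetrahedra exposed at the end. Each tetrahedron lies in consecutive bags. The gluings by $\iota$ are covered by the first bag, and every other gluing is covered when its later tetrahedron is added. No bag has more than $2g+1$ elements.
\end{proof}

\section{Non-Haken 3-manifolds of small treewidth}\label{sec:sharp}

Fix $m\geq1$. Let $F_1,F_2,F_3$ be surfaces of genus $m$ with one boundary circle each. Identify the three circles, and thicken the resulting complex to a $3$-manifold $Y_0$. Thus $Y_0$ consists of three products $F_i\times[0,1]$ attached to a solid torus along parallel longitudinal annuli. It has three boundary components of genus $2m$, corresponding to the unions $F_i\cup F_{i+1}$ (indices modulo $3$). The closures of $Y_0$ are trisected in the sense of Koenig \cite{Koenig}.

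\begin{prop}\label{prop:closure}
Some closure of $Y_0$ is irreducible, is non-Haken, and has Heegaard genus at least $4m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} assuming Proposition~\ref{prop:closure}]
We show that every closure $\M$ of $Y_0$ has treewidth at most $6m-1$. It is a union of three handlebodies $\HB_i$ with $\partial\HB_i=F_i\cup F_{i+1}$.

Present each $F_i$ by the standard $(4m+1)$-gon, and triangulate it by a strip ending at the boundary edge. Pair up the first $4m-2$ triangles consecutively. This gives a Hamiltonian triangulation of each $\partial\HB_i$. Pairing the two remaining triangles across the common edge completes a matching.

Apply Proposition~\ref{prop:handlebody} to each $\HB_i$. All bags have size at most $4m+1$. The last bag is $A_i\cup A_i'\cup\{z_i\}$, where $A_i$ and $A_i'$ consist of $2m-1$ tetrahedra each, lying over $F_i$ and $F_{i+1}$ respectively. An arc between different handlebodies joins $A_i'$ to $A_{i+1}$, or joins two of the $z_i$.

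Extend the $i$th path decomposition by the bag $A_i\cup A_i'\cup\{z_i\}\cup A_{i+1}$, of size $6m-2$. Join these three bags to the central bag $A_1\cup A_2\cup A_3\cup\{z_1,z_2,z_3\}$, of size $6m$. This is a tree decomposition of width $6m-1$.
\end{proof}

To prove Proposition~\ref{prop:closure}, we attach the handlebodies one at a time. The genus is controlled by the following special case of a result of Li. Distances are measured in the curve complex, and a \emph{meridian} of a handlebody is an essential boundary curve that bounds a disk in it.

\begin{theorem}[Li, Theorem~1.2 and Corollary~1.6 in \cite{Li10}]\label{thm:li}
Let $Y$ be a connected, irreducible $3$-manifold with incompressible boundary that is not an $I$-bundle. Let $F$ be a boundary component of genus at least two. Then there are an essential curve $u\subset F$ and a number $K$ with the following property. If a handlebody is glued to $F$ so that all its meridians have distance greater than $K$ from $u$, then the result is irreducible, has incompressible boundary, and has Heegaard genus $\hg(Y)$.
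\end{theorem}

Incompressible surfaces are excluded by twisting along a fixed sequence of curves, with exponents chosen by Hatcher's finiteness theorem. This strategy is due to Agol \cite{Agol}, and Li \cite{Li13} adapted it to Heegaard surfaces. In place of their analysis of surfaces, we give an argument with group actions on trees.

\paragraph*{Actions on trees.} All actions are on simplicial trees and without inversions. An element or subgroup is \emph{elliptic} if it fixes a node. A connected subspace is elliptic if the image of its fundamental group is. We use two standard facts \cite[Section~I.6]{Serre}. If $a$, $b$ and $ab$ are elliptic, then so is $\langle a,b\rangle$. Finitely many subtrees that meet pairwise have a common node (the \emph{Helly property}).

\begin{lemma}\label{lem:slopes}
Let $X$ be a connected $3$-manifold with a torus boundary component $T$. All but finitely many slopes $r$ on $T$ have the following property. If $\pi_1(X)$ acts on a tree so that $r$ and all components of $\partial X\setminus T$ are elliptic, then $T$ is elliptic.
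\end{lemma}

\begin{proof}
Cut $X$ along spheres and along compressing disks of $\partial X\setminus T$, fill in the boundary spheres, and keep the piece containing $T$. Its fundamental group is a free factor of $\pi_1(X)$, and the hypotheses on the action are inherited. So we may assume that $X$ is irreducible and $\partial X\setminus T$ is incompressible.

Suppose that $T$ is not elliptic. By \cite[Proposition~2.3.1]{CS}, there is a system of incompressible surfaces, none boundary-parallel, whose complementary components are elliptic. It can be chosen to miss $\partial X\setminus T$ and a curve of slope $r$. It must meet $T$. So $r$ is the boundary slope of an incompressible surface that is not boundary-parallel and has all its boundary on $T$.

Glue to each component of $\partial X\setminus T$ a fixed irreducible manifold with connected, incompressible boundary. The result is irreducible with boundary $T$. In it the surface is still incompressible and not boundary-parallel, hence boundary-incompressible. By Hatcher's theorem \cite{Hatcher82}, such surfaces have only finitely many boundary slopes.
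\end{proof}

\begin{lemma}\label{lem:curves}
Every connected surface $R$ with $\chi(R)<0$ carries a sequence $l_1,\dots,l_p$ of essential simple closed curves with the following property. Let $t_j$ be the Dehn twist along $l_j$, let $n_1,\dots,n_p$ be any integers, and put $l_j'=t_1^{n_1}\cdots t_{j-1}^{n_{j-1}}(l_j)$. If $\pi_1(R)$ acts on a tree so that all boundary curves and all $l_j'$ are elliptic, then $R$ is elliptic.
\end{lemma}

\begin{proof}
We use induction on the number of curves in a pants decomposition of $R$. For a pair of pants the empty sequence works, by the first fact above.

Otherwise we choose two curves $c$ and $c'$, specified below. The sequence consists of $c$, the sequences for the components of $R$ cut along $c$, then $c'$, and the sequences for the components of $R$ cut along $c'$. Let $f$ be the product of the powers of twists that precede $c'$. By induction, the components of $R$ cut along $c$ are elliptic, and so are those of $R$ cut along $f(c')$. The map $f$ preserves $c$ and its complementary components. After composing the action with $f_*$, we may therefore assume that the complementary components of both $c$ and $c'$ are elliptic.

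\emph{Case 1: $R$ has positive genus.} Write $R$ as the union of a one-holed torus and a connected surface with fundamental group $G$. Let $a,b$ be standard generators for the one-holed torus, so that $[a,b]\in G$, and let $c,c'$ represent $a,b$. Then $\langle a,G\rangle$ and $\langle b,G\rangle$ are elliptic.

The first group contains $a$ and $bab^{-1}$. Hence $a$ fixes two nodes $x$ and $b^{-1}x$, and with them the path between them. The midpoint of this path is fixed by the elliptic element $b$. So $\Fix(a)$, $\Fix(b)$ and $\Fix(G)$ meet pairwise, and the Helly property applies.

\emph{Case 2: $R$ is planar.} Let $x_1,\dots,x_q$, with $q\geq3$, be standard boundary loops that freely generate $\pi_1(R)$. Put $G=\langle x_4,\dots,x_q\rangle$, and let $c,c'$ represent $x_1x_2$ and $x_2x_3$. Then the groups
\[
\langle x_1,x_2\rangle,\qquad\langle x_1x_2,x_3,G\rangle,\qquad\langle x_2,x_3\rangle,\qquad\langle x_1,x_2x_3,G\rangle
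\]
are elliptic. The Helly property for $\Fix(x_2)$, $\Fix(x_3)$ and $\Fix(x_1x_2)$ shows that $\langle x_1,x_2,x_3\rangle$ is elliptic. Applied next to $\Fix(x_1)$, $\Fix(\langle x_1x_2,x_3\rangle)$ and $\Fix(G)$, it shows that $R$ is elliptic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Call a connected $3$-manifold $Y$ \emph{good} if
\begin{enumerate}
\item[(i)] $Y$ is irreducible, has incompressible boundary, and satisfies $\hg(Y)\geq4m$;
\item[(ii)] every action of $\pi_1(Y)$ on a tree in which all boundary components are elliptic has a fixed node.
\end{enumerate}

\noindent\textbf{Claim 1.} $Y_0$ is good.

\smallskip
It is glued from irreducible pieces along incompressible annuli, so it is irreducible. Its fundamental group is the amalgam of the three groups $\pi_1(F_i)$ over their common boundary subgroup. The boundary groups are the amalgams of two of them, so they inject. Any Heegaard splitting has two boundary components on one side, and hence has genus at least $4m$. Finally, (ii) is the Helly property for the three subtrees $\Fix(\pi_1(F_i))$.

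\medskip
\noindent\textbf{Claim 2.} If $Y$ is good and $F$ is a boundary component of genus $2m$, then a handlebody can be glued to $F$ so that the result is good.

\smallskip
An $I$-bundle with a boundary component of genus $2m$ has Heegaard genus at most $2m+1<4m$. So Theorem~\ref{thm:li} applies to $Y$ and gives $u$ and $K$. Take curves $l_1,\dots,l_p$ on $F$ as in Lemma~\ref{lem:curves}, and let $D$ bound their distances from $u$. Every power of $t_j$ fixes $l_j$, and so moves $u$ by at most $2D$. Hence every product $f=t_1^{n_1}\cdots t_p^{n_p}$ moves $u$ by at most $2pD$.

Glue a handlebody to $F$ so that all meridians have distance greater than $K+2pD$ from $u$. This is possible because Heegaard splittings of a given genus can have arbitrarily large distance \cite{Hempel}. Place $l_1,\dots,l_p$ on successive levels of a collar of $F$ in the handlebody, moving away from $Y$. Let $X_0$ be the exterior of this link, with boundary tori $T_1,\dots,T_p$.

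For $j=1,\dots,p$ in turn, let $X_j$ be the Dehn filling of $X_{j-1}$ along $T_j$ with slope $1/n_j$, relative to the framing given by the level surface. Choose $n_j$ so that this slope is not among the exceptions of Lemma~\ref{lem:slopes} for $X_{j-1}$ and $T_j$. With a suitable sign convention, this surgery amounts to regluing the $j$th level by $t_j^{n_j}$. Thus $Y'=X_p$ is again $Y$ with a handlebody attached, and its meridians are the images under $f$ of the old ones. They have distance greater than $K$ from $u$. So $Y'$ satisfies (i) by Theorem~\ref{thm:li}.

Let $\pi_1(Y')$ act on a tree with all boundary components elliptic, and pull the action back to each $\pi_1(X_j)$. The filling slopes act trivially. Lemma~\ref{lem:slopes} shows that $T_p$ is elliptic. Then all boundary components of $X_{p-1}$ are elliptic, so the lemma shows that $T_{p-1}$ is elliptic. Continuing in this way, all $T_j$ are elliptic.

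In $Y'$, the curve $l_j'\subset F$ is freely homotopic to a curve on $T_j$. By Lemma~\ref{lem:curves}, $F$ is elliptic. All boundary components of $Y$ are now elliptic, so $\pi_1(Y)$ fixes a node. Since $\pi_1(Y)\to\pi_1(Y')$ is onto, $Y'$ satisfies (ii). This proves Claim~2.

\medskip
Three applications of Claim~2 give a good closure $\M$ of $Y_0$. Suppose that $\M$ contains a two-sided incompressible surface $S$. Then $\pi_1(\M)$ is an HNN extension or an amalgam over $\pi_1(S)$. In the second case $\pi_1(S)$ is a proper subgroup of both factors, because half of the rational first homology of $S$ dies on each side. Either way, $\pi_1(\M)$ acts on a tree without a fixed node, contrary to (ii). Hence $\M$ is non-Haken.
\end{proof}

\end{document}
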